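# Dynamical Gravitational Charge Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freidel, Livine and Pranzetti found that the kinematical constraints of general relativity in the time gauge define boundary charges obeying a local ISU(2) algebra. We extend this result to all the constraints, including the Hamiltonian one, with no gauge fixing, for any real Immirzi parameter and any cosmological constant Λ. Earlier covariant extensions carry field-dependent terms in their brackets. We cancel these terms with edge modes that leave the bulk geometry unrestricted. The charges then close on an undeformed local de Sitter, anti-de Sitter or Poincaré algebra, whose translations measure the Brown–York energy and momentum. We also derive an exact transformation law for quasi-local charges that involves no edge modes. As in the kinematical theory, the translations do not preserve the boundary constraints. We prove that no finite set of local edge modes can remove this feature.

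## I. Introduction

On a bounded region, the constraints of general relativity acquire boundary terms. The algebra of these charges is a natural candidate for labeling the quantum states of the region, and edge modes are the boundary fields on which it acts [1–3].

Freidel, Livine and Pranzetti [4] wrote the Gauss and spatial diffeomorphism constraints as conservation laws. Using a boundary coframe as edge mode, they showed that the associated rotations and translations form a local $\mathfrak{isu}(2)$ algebra, the algebra underlying Poincaré networks [5]. They left three questions open: how to include the Hamiltonian constraint, whether magnetic charges can be made canonical generators, and whether further edge modes can make the translations preserve the boundary constraints.

Later work has not recovered such a simple algebra for the full theory. Langenscheidt and Oriti [6] studied the charges of the covariant translations of [7] and found a Poincaré-like algebra with structure functions. Langenscheidt [8] combined these translations with a field-dependent Lorentz transformation and obtained the Brown–York charges, with non-central, field-dependent terms in both the mixed and the translation brackets. He also identified the Maxwell algebra as the gauge algebra of a BF-type formulation [9]. Cattaneo, Fila-Robattino and Tecchiolli [10] derived a Poisson structure on reduced corner fields. It uses a fixed reference connection, whose curvature enters the translation sector, and it has a term linear in the coframe in the mixed sector. In the constrained BF formulation of [11], the translational charge vanishes with the torsion. Finally, the charges of spacetime vector fields can be closed using a flux bracket or embedding fields [12,13], which gives the extended corner algebra rather than an algebra of internal translations.

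Here we show that an undeformed algebra exists for the complete set of constraints. Let $\mathcal B$ be a spacelike region with boundary $S$, and set $\lambda=\Lambda/3$. We construct electric, translation and magnetic generators $G_\alpha$, $P_\phi$, $M_\chi$. Their parameters are arbitrary functions, with $\alpha,\chi$ valued in $\mathfrak{so}(1,3)$ and $\phi$ in $\mathbb R^{1,3}$. We prove that

$$
\begin{aligned}
\{G_\alpha,G_{\alpha'}\}&=G_{[\alpha,\alpha']},& \{G_\alpha,P_\phi\}&=P_{\alpha\phi},& \{G_\alpha,M_\chi\}&=M_{[\alpha,\chi]},\\
\{P_\phi,P_\psi\}&=M_{\phi\times\psi},& \{M_\chi,P_\phi\}&=-\lambda P_{\chi\phi},& \{M_\chi,M_{\chi'}\}&=-\lambda M_{[\chi,\chi']},
\end{aligned}\tag{1}
$$

where $(\phi\times\psi)^{IJ}=\phi^I\psi^J-\phi^J\psi^I$. For $\Lambda\neq0$, the generators $-M/\lambda$ and $P$ are the ten constraints with their boundary terms, and they span a local $\mathfrak{so}(1,4)$ or $\mathfrak{so}(2,3)$ algebra. For $\Lambda=0$, the condition $M=0$ restricts only an edge mode and leaves a local $\mathfrak{iso}(1,3)$ algebra.

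The brackets (1) have the same meaning as in [4]. They are evaluated where the torsion vanishes and the boundary constraints hold, and at those points the generators are differentiable with respect to all variations. The translation flow leaves this surface, so (1) does not define a group action on solutions. We show that this limitation is unavoidable with finitely many local edge modes.

Section II writes the constraints as a conservation law. Section III introduces the edge modes and the generators. Section IV proves (1) and gives its counterpart for quasi-local charges. Section V proves the obstruction.

## II. Bulk phase space and constraints

We set $8\pi G=1$ and write $\beta=1/\gamma\in\mathbb R$ for the inverse Immirzi parameter. The region $\mathcal B$ is compact and oriented, and all fields are smooth. The internal metric is $(-,+,+,+)$, with $\epsilon_{0123}=-1$. Wedge products are implicit. For $\mathbb R^{1,3}$-valued forms $u,v$ and $\mathfrak{so}(1,3)$-valued forms $X,Y$, we write

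$$
\begin{gathered}
u\cdot v=u_Iv^I,\qquad (u\times v)^{IJ}=u^Iv^J-u^Jv^I,\qquad (Xu)^I=X^I{}_Ju^J,\\
\langle X,Y\rangle=\tfrac12X_{IJ}Y^{IJ},\qquad (\star X)_{IJ}=\tfrac12\epsilon_{IJKL}X^{KL},\qquad \star_\beta=\star+\beta .
\end{gathered}
$$

The map $\star$ is symmetric for $\langle\,,\rangle$, squares to $-1$, and obeys $\star[X,Y]=[\star X,Y]$. The operators $x+y\star$ can therefore be handled as complex numbers.

The bulk fields are a Lorentz connection $\omega$, with curvature $F$, and a coframe $e^I$ inducing a Riemannian metric on $\mathcal B$. We define $E=\frac12e\times e$ and $W=F-\lambda E$. The pre-symplectic form of the Holst action is

$$
\Omega_{\mathcal B}(\delta_1,\delta_2)=\int_{\mathcal B}\Big(\langle\delta_1E,\star_\beta\delta_2\omega\rangle-\langle\delta_2E,\star_\beta\delta_1\omega\rangle\Big),\tag{2}
$$

and the constraints are the pull-backs of the vacuum field equations,

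$$
\mathrm d_\omega e=0,\qquad(\star W)e=0.\tag{3}
$$

The first consists of the Gauss law $\mathrm d_\omega E=0$ and six conditions fixing the kernel of (2) [14]. It implies

$$
We=0,\qquad \mathrm d_\omega W=0.\tag{4}
$$

The second consists of the Hamiltonian and momentum constraints, which we call the Einstein constraints.

These four constraints form a single conservation law. Let $a$ be a second Lorentz connection and put $C=\omega-a$. With $X^\pm=\frac12(X\mp i\star X)$, consider the complex connection $\mathbb A=\omega^++a^-$ and its torsion $\Pi=\mathrm d_{\mathbb A}e$. When $\mathrm d_\omega e=0$ we have $\Pi=-C^-e$. Using (4) and $Ee=0$, we find

$$
\mathrm d_{\mathbb A}\Pi=\big(F^++F(a)^-\big)e=-\tfrac i2(\star W)e+\big(F(a)-\lambda E\big)^-e.\tag{5}
$$

For flat $a$, the Einstein constraints are thus equivalent to $\mathrm d_{\mathbb A}\Pi=-\lambda E^-e$, so the only source of $\Pi$ is the vacuum energy. Equation (5) is a form of Sparling's identity [15]. We use it to select the energy-momentum aspect

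$$
\pi=2\,\mathrm{Im}\,\Pi=-(\star C)e,\qquad \phi\cdot\pi=\langle\phi\times e,\star C\rangle.\tag{6}
$$

Its charges involve only the pull-back of $a$ to $S$, which we now promote to an edge mode.

## III. Extended phase space

### A. Boundary pre-symplectic 2-form

The edge modes are two $\mathbb R^{1,3}$-valued 1-forms $\mathbf e,\mathbf f$, the connection $a$, and an $\mathfrak{so}(1,3)$-valued 1-form $b$, all living on $S$. We take $\Omega=\Omega_{\mathcal B}+\Omega_{\rm fr}+\Omega_{\rm con}$, with

$$
\begin{aligned}
\Omega_{\rm fr}(\delta_1,\delta_2)&=\int_S\Big((\delta_1\mathbf f+\beta\,\delta_1\mathbf e)\cdot\delta_2\mathbf e+\delta_1\mathbf e\cdot\delta_2\mathbf f\Big),\\
\Omega_{\rm con}(\delta_1,\delta_2)&=\int_S\Big(\langle\delta_1b,\star\delta_2a\rangle+\langle\delta_1a+\mu\,\delta_1b,\star\delta_2b\rangle\Big),
\end{aligned}\tag{7}
$$

where $\mu$ is a real constant. The term proportional to $\beta$ is the coframe edge mode of [2–4]. A boundary connection was suggested in [4], following [16]. The boundary constraints are

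$$
\mathbf e\overset{S}{=}e,\qquad\mathbf f=0.\tag{8}
$$

They place no condition on the bulk fields or on $(a,b)$. We write $\hat=$ for an equality that holds when (8) and $\mathrm d_\omega e=0$ are satisfied, and $\simeq$ when the Einstein constraints are also used.

A functional $H$ is differentiable at a point if there is a variation $\delta_H$ such that $\delta H=\Omega(\delta_H,\delta)$ for every $\delta$. This includes variations that violate the constraints or do not vanish on $S$. The bracket at such a point is

$$
\{H,H'\}=\Omega(\delta_H,\delta_{H'})=\delta_{H'}H=-\delta_HH'.\tag{9}
$$

It does not depend on the choice of $\delta_H$ and $\delta_{H'}$.

To define the generators, we choose a constant $\nu=\nu_1+\nu_2\star$ and introduce on $S$ a connection $m$ and a tensor $c$,

$$
m=\omega-\nu C,\qquad c=(\star+\beta\nu)C.\tag{10}
$$

Closure of the algebra will fix $\mu$ and $\nu$. We also use the abbreviation

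$$
J_\alpha=\int_{\mathcal B}\langle E,\star_\beta\mathrm d_\omega\alpha\rangle+\int_S\big(\alpha\mathbf f+\tfrac\beta2\alpha\mathbf e\big)\cdot\mathbf e .
$$

The generators are

$$
G_\alpha=J_\alpha+\int_S\big\langle\alpha,\star\big(\mathrm d_ab+\tfrac\mu2[b,b]\big)\big\rangle,\tag{11}
$$

$$
P_\phi=\int_{\mathcal B}\langle\phi\times e,\star_\beta W\rangle+\int_S\Big(\big(\beta\,\mathrm d_\omega\phi+(\star C)\phi\big)\cdot\mathbf e+\mathrm d_m\phi\cdot\mathbf f\Big),\tag{12}
$$

$$
M_\chi=\int_S\langle\chi,\star F(a)\rangle-\mu J_\chi .\tag{13}
$$

Stokes' theorem and the identity $(\alpha e)\cdot e=-2\langle\alpha,E\rangle$ give their values:

$$
J_\alpha\,\hat=\int_S\langle\alpha,\star E\rangle,\qquad
P_\phi\simeq\int_S\phi\cdot\pi,\qquad
M_\chi\,\hat=\int_S\langle\chi,\star(F(a)-\mu E)\rangle.\tag{14}
$$

When $\mu=0$ and $F(a)=F$ on $S$, the last of these is the charge of the Bianchi identity. This is why we call it magnetic, although we never impose $F(a)=F$.

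### B. Algebraic identities

For 0-forms $\phi,\psi$ and 1-forms $u,X,Y$, expanding in components gives

$$
(X\phi)\cdot u=\langle\phi\times u,X\rangle,\qquad
(X\phi)\cdot(Y\psi)-(X\psi)\cdot(Y\phi)=-\langle\phi\times\psi,[X,Y]\rangle,\tag{15}
$$

$$
\langle\phi\times e,\psi\times e\rangle=\langle\phi\times\psi,E\rangle,\qquad
\langle\phi\times e,\star(\psi\times e)\rangle=-2\langle\phi\times\psi,\star E\rangle.\tag{16}
$$

We also need a covariant substitute for the duality map of [4]. The map $Y\mapsto Ye$, from $\mathfrak{so}(1,3)$-valued 1-forms to $\mathbb R^{1,3}$-valued 2-forms on $\mathcal B$, is pointwise surjective. Indeed, in a basis where $e^0=0$, every 2-form can be written as $Y^0{}_je^j$, while $Y^i{}_j\mapsto Y^i{}_je^j$ is the usual bijection between contorsion and torsion. Since $\star_\beta$ is invertible, there is a smooth 1-form $Z_\phi$ with $(\star_\beta Z_\phi)e=-(\star_\beta W)\phi$. Equivalently,

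$$
\langle u\times e,\star_\beta Z_\phi\rangle=\langle u\times\phi,\star_\beta W\rangle\quad\text{for all 1-forms }u.\tag{17}
$$

On a vacuum spacetime one can take $Z_\phi=\iota_{\hat\phi}W$, where the vector field $\hat\phi$ is defined by $\iota_{\hat\phi}e=\phi$. This follows by contracting the field equation $(\star_\beta W)e=0$ with $\hat\phi$.

### C. Gauge transformations

*Electric transformations.* The generator $G_\alpha$ is differentiable everywhere and acts as a Lorentz transformation on all the fields:

$$
\delta^{\rm e}_\alpha(e,\mathbf e,\mathbf f)=(\alpha e,\alpha\mathbf e,\alpha\mathbf f),\quad
\delta^{\rm e}_\alpha\omega=-\mathrm d_\omega\alpha,\quad
\delta^{\rm e}_\alpha a=-\mathrm d_a\alpha,\quad
\delta^{\rm e}_\alpha b=[\alpha,b].\tag{18}
$$

To check this, we insert (18) in (2) and (7):

$$
\begin{aligned}
(\Omega_{\mathcal B}+\Omega_{\rm fr})(\delta^{\rm e}_\alpha,\delta)&=\int_{\mathcal B}\Big(\langle E,\star_\beta[\delta\omega,\alpha]\rangle+\langle\delta E,\star_\beta\mathrm d_\omega\alpha\rangle\Big)+\int_S\Big((\alpha\mathbf f+\beta\alpha\mathbf e)\cdot\delta\mathbf e+\alpha\mathbf e\cdot\delta\mathbf f\Big),\\
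\Omega_{\rm con}(\delta^{\rm e}_\alpha,\delta)&=\int_S\big\langle\alpha,\star\big([\delta a,b]+\mathrm d_a\delta b+\mu[b,\delta b]\big)\big\rangle .
\end{aligned}
$$

The first line is $\delta J_\alpha$, because $(\alpha u)\cdot v$ is symmetric in the 1-forms $u,v$. The second line is $\delta(G_\alpha-J_\alpha)$.

*Magnetic transformations.* We have $\delta M_\chi=-\int_S\langle\mathrm d_a\chi,\star\delta a\rangle-\mu\,\delta J_\chi$. Comparison with (7) shows that $M_\chi$ is also differentiable everywhere, with

$$
\delta^{\rm m}_\chi b=-\mathrm d_a\chi,\qquad
\delta^{\rm m}_\chi=-\mu\,\delta^{\rm e}_\chi\quad\text{on }(e,\omega,\mathbf e,\mathbf f,a).\tag{19}
$$

*Translations.* The generator $P_\phi$ is differentiable wherever (8) and $\mathrm d_\omega e=0$ hold, and it generates

$$
\begin{aligned}
\delta^{\rm t}_\phi e&=\mathrm d_\omega\phi,& \delta^{\rm t}_\phi\mathbf e&=\mathrm d_m\phi,& \delta^{\rm t}_\phi a&=\mu\,\phi\times e,\\
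\delta^{\rm t}_\phi\omega&=Z_\phi+\lambda\,\phi\times e,& \delta^{\rm t}_\phi\mathbf f&=c\phi,& \delta^{\rm t}_\phi b&=-\phi\times e.
\end{aligned}\tag{20}
$$

On a solution, the bulk part is $(\mathrm d_\omega\phi,\iota_{\hat\phi}F)$. This is the covariant Lie derivative along $\hat\phi$, which may point in any spacetime direction.

To derive (20), we vary the bulk term of (12), using $\delta W=\mathrm d_\omega\delta\omega-\lambda\delta E$ and $\delta E=\delta e\times e$. One integration by parts and (17) give

$$
\int_{\mathcal B}\Big(\langle\mathrm d_\omega\phi\times e,\star_\beta\delta\omega\rangle-\langle\delta E,\star_\beta(Z_\phi+\lambda\,\phi\times e)\rangle\Big)-\int_S\langle\phi\times e,\star_\beta\delta\omega\rangle .
$$

The integral over $\mathcal B$ is $\Omega_{\mathcal B}(\delta^{\rm t}_\phi,\delta)$. By (15) and (8), the variation of the boundary term of (12) is

$$
\int_S\Big(\langle\phi\times e,\star_\beta\delta\omega-\star\delta a\rangle+\big(\beta\,\mathrm d_\omega\phi+(\star C)\phi\big)\cdot\delta\mathbf e+\mathrm d_m\phi\cdot\delta\mathbf f\Big).
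$$

The boundary terms in $\delta\omega$ cancel. The term in $\delta a$ is $\Omega_{\rm con}(\delta^{\rm t}_\phi,\delta)$. The last two terms form $\Omega_{\rm fr}(\delta^{\rm t}_\phi,\delta)$, since (10) gives $c\phi+\beta\,\mathrm d_m\phi=\beta\,\mathrm d_\omega\phi+(\star C)\phi$. Hence $\delta P_\phi\,\hat=\,\Omega(\delta^{\rm t}_\phi,\delta)$.

### D. Time gauge and quasi-local energy

The kinematical generators are recovered by restriction. Set $e^0=\mathbf e^0=0$, $\mathbf f=b=0$ and $a^{0i}=0$. Write $\omega^{ij}=-\epsilon^{ijk}\Gamma_k$ and $\omega^{0i}=K^i$. Then

$$
(\star_\beta\omega)^{ij}=-\beta\,\epsilon^{ijk}A_k,\qquad A=\Gamma+\gamma K .
$$

Up to an overall factor $\beta$, which [4] absorbs in the coframe, $\Omega$ and the rotation generators reduce to those of [4]. For $\phi=(0,\varphi)$, the boundary term of (12) becomes $-\beta\int_S\varphi_i\,\mathrm d_A\mathbf e^i$. At vanishing torsion its bulk term becomes $\beta\int_{\mathcal B}\varphi_i\,\mathrm d_A^2e^i$. Together they give the translation generator of [4].

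The additional translation is $\phi=(N,0)$, whose bulk term is the Hamiltonian constraint with lapse $N$. Suppose that $S$ embeds isometrically in $\mathbb R^3$, and let $a$ be the flat connection pulled back by the embedding. In a frame adapted to the outward normal, (14) gives

$$
P_{(N,0)}\simeq-\tfrac12\int_SN\epsilon_{ijk}\,e^iC^{jk}=\int_SN(k_0-k)\,\mathrm{vol}_S ,
$$

where $k$ and $k_0$ are the traces of the extrinsic curvature of $S$ in $\mathcal B$ and in $\mathbb R^3$. For $N=1$, this is the Brown–York energy with its reference term [17].

## IV. Charge algebra

### A. Electric and magnetic sectors

Each of the functionals (11)–(13) is invariant under a simultaneous Lorentz transformation of the fields and of its parameter. For example, $\delta^{\rm e}_\alpha P_\phi+P_{\alpha\phi}=0$. By (9), this proves the first line of (1).

Neither $P_\phi$ nor $M_\chi$ depends on $b$. By (19), $\delta^{\rm m}_\chi$ acts on them as $-\mu\,\delta^{\rm e}_\chi$, and therefore

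$$
\{M_\chi,P_\phi\}\,\hat=-\mu P_{\chi\phi},\qquad\{M_\chi,M_{\chi'}\}=-\mu M_{[\chi,\chi']}.\tag{21}
$$

### B. Translation-Translation sector

We now show that, for arbitrary $\mu$ and $\nu$,

$$
\{P_\phi,P_\psi\}\,\hat=\,M_{\phi\times\psi}+\int_S\Big\langle\phi\times\psi,\;3(\mu-\lambda)\star E+\tfrac12\big(\beta\nu^2+2\star\nu-\star\big)[C,C]\Big\rangle.\tag{22}
$$

The Einstein constraints are not needed. We evaluate the three parts of $\Omega$ on $(\delta^{\rm t}_\phi,\delta^{\rm t}_\psi)$ in turn.

In the bulk, $\delta^{\rm t}_\phi E=\mathrm d_\omega\phi\times e\,\hat=\,\mathrm d_\omega(\phi\times e)$. Using (17) to eliminate $Z_\phi$ and $Z_\psi$, we obtain

$$
\begin{aligned}
\Omega_{\mathcal B}(\delta^{\rm t}_\phi,\delta^{\rm t}_\psi)
&\,\hat=\int_{\mathcal B}\Big(\langle\mathrm d_\omega(\phi\times\psi),\star_\beta W\rangle+\lambda\,\mathrm d\langle\phi\times e,\star_\beta(\psi\times e)\rangle\Big)\\
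&\,\hat=\int_S\big\langle\phi\times\psi,\;\star_\beta W+\lambda(\beta-2\star)E\big\rangle\\
&=\int_S\big\langle\phi\times\psi,\;\star_\beta F-3\lambda\star E\big\rangle .
\end{aligned}\tag{23}
$$

The second line uses (4) and (16). The bulk curvature in (23) is the term that the edge modes have to cancel.

For the boundary coframes, the first identity of (15) and an integration by parts on the closed surface $S$ give

$$
\begin{aligned}
\Omega_{\rm fr}(\delta^{\rm t}_\phi,\delta^{\rm t}_\psi)
&=\int_S\Big(\beta\,\mathrm d_m\phi\cdot\mathrm d_m\psi+(c\phi)\cdot\mathrm d_m\psi-(c\psi)\cdot\mathrm d_m\phi\Big)\\
&=\int_S\Big(\beta\,\mathrm d_m\phi\cdot\mathrm d_m\psi+\langle\mathrm d_m(\phi\times\psi),c\rangle\Big)\\
&=-\int_S\big\langle\phi\times\psi,\;\beta F(m)+\mathrm d_mc\big\rangle .
\end{aligned}\tag{24}
$$

From (10) and $a=\omega-C$, we have

$$
\begin{aligned}
F(m)&=F-\nu\,\mathrm d_\omega C+\tfrac12\nu^2[C,C],\\
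\mathrm d_mc&=(\star+\beta\nu)\big(\mathrm d_\omega C-\nu[C,C]\big),\\
\mathrm d_\omega C&=F-F(a)+\tfrac12[C,C].
\end{aligned}
$$

These combine into

$$
\beta F(m)+\mathrm d_mc=\star_\beta F-\star F(a)-\tfrac12\big(\beta\nu^2+2\star\nu-\star\big)[C,C].\tag{25}
$$

For the boundary connection, $\delta^{\rm t}_\phi a+\mu\,\delta^{\rm t}_\phi b=0$, so (16) gives

$$
\Omega_{\rm con}(\delta^{\rm t}_\phi,\delta^{\rm t}_\psi)=-\mu\int_S\langle\phi\times e,\star(\psi\times e)\rangle=2\mu\int_S\langle\phi\times\psi,\star E\rangle.\tag{26}
$$

When we add (23), (24) and (26), the curvature $F$ drops out. What multiplies $\phi\times\psi$ is $\star F(a)+(2\mu-3\lambda)\star E$, together with the $[C,C]$ term. Comparison with (14) proves (22).

The extra term in (22) vanishes for all configurations and parameters if and only if

$$
\mu=\lambda,\qquad\beta\nu^2+2\star\nu-\star=0.\tag{27}
$$

For necessity, first take $a=\omega$, and then take any $a$ with $[C,C]\neq0$. The second condition is a quadratic equation over $\mathbb R+\mathbb R\star\cong\mathbb C$. For every real $\beta$ it has the solution

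$$
\nu=\big(1+\sqrt{1-\beta\star}\,\big)^{-1},
$$

with the principal square root. In the Palatini theory, $\beta=0$, this gives $\nu=\frac12$, so that $m$ is the midpoint of $\omega$ and $a$. We impose (27) from now on. Equations (21) and (22) then complete the proof of (1).

The same computation explains the role of $\mathbf f$. If it is omitted from (7) and (12), the flow of $\mathbf e$ is forced to be $\mathrm d_m\phi$ with $c=0$, that is, with $\nu=-\gamma\star$. The coefficient of $[C,C]$ in (22) is then $\frac12(\gamma-\star)$, which is nonzero for every real $\gamma$.

### C. De Sitter and Poincaré algebras

The relations (1) are those of the Maxwell algebra for $\lambda=0$, and of its semisimple deformation otherwise [18].

For $\lambda\neq0$, define $L_\alpha=-M_\alpha/\lambda$. By (19), it generates the Lorentz transformations of every field entering $P_\phi$, and

$$
\{L_\alpha,L_{\alpha'}\}=L_{[\alpha,\alpha']},\qquad\{L_\alpha,P_\phi\}\,\hat=\,P_{\alpha\phi},\qquad\{P_\phi,P_\psi\}\,\hat=-\frac\Lambda3\,L_{\phi\times\psi}.\tag{28}
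$$

This is the local $\mathfrak{so}(1,4)$ algebra for $\Lambda>0$ and the local $\mathfrak{so}(2,3)$ algebra for $\Lambda<0$. The combination $a+\lambda b$ is inert under $L$ and $P$ and decouples from $a$ in (7). What remains for $a$ is a Chern–Simons 2-form with level proportional to $1/\Lambda$, as in [19]. Here the level is fixed by closure, with no boundary condition on the bulk curvature.

For $\lambda=0$, the condition $M_\chi=0$ says that $a$ is flat. All three flows (18)–(20) preserve it, and it does not restrict the bulk fields. On this sector the four translations commute, and $(G,P)$ obey the local $\mathfrak{iso}(1,3)$ algebra.

In [4], the rotation generators vanish on-shell. Our charges are instead faithful: *if $G_\alpha+P_\phi+M_\chi\simeq0$, then $\alpha,\phi,\chi$ vanish on $S$.*

To see this, note that flat connections $g^{-1}\mathrm dg$ take arbitrary values at a point and that $\mathfrak{so}(1,3)$ has no center. A 0-form or 1-form $Y$ on $S$ with $\mathrm d_aY=0$ for all flat $a$ must therefore vanish. Now fix a bulk solution. Varying $b$ at $b=0$ gives $\mathrm d_a\alpha=0$, so $\alpha=0$. Varying a flat $a$ by a gauge transformation gives $\mathrm d_a(\phi\times e)=0$, so $\phi\times e=0$. As $e$ has rank two on $S$, this forces $\phi=0$. A general variation of $a$ then gives $\mathrm d_a\chi=0$, so $\chi=0$. The first two steps also prove faithfulness on the flat sector.

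Thus (1) is a well-defined Lie bracket on the on-shell charges themselves.

### D. Quasi-local charges

The bracket (22) depends, through $\nu$, on how the generators are extended away from (8). For the global part of the algebra there is a statement that is free of this choice.

Let $S$ be a closed spacelike surface in a vacuum spacetime. Suppose that it also embeds isometrically in the maximally symmetric spacetime with the same $\Lambda$, and identify the two normal bundles isometrically. The reference coframe $\bar e$ and connection $a$ then obey, on $S$,

$$
\bar e=e,\qquad\mathrm d_ae=0,\qquad F(a)=\lambda E.
$$

Each reference Killing field defines a pair $\varepsilon=(\alpha,\phi)$ with

$$
\mathrm d_a\phi=-\alpha e,\qquad\mathrm d_a\alpha=\lambda\,\phi\times e.\tag{29}
$$

These pairs close under the bracket of (28), namely $[\varepsilon,\varepsilon']=([\alpha,\alpha']-\lambda\phi\times\phi',\,\alpha\phi'-\alpha'\phi)$. They label ten quasi-local charges of the type studied in [20,21],

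$$
Q_\varepsilon=\int_S\Big(\langle\alpha,\star(E-\bar E)\rangle+\langle\phi\times e,\star C\rangle\Big),\qquad \bar E=\tfrac12\bar e\times\bar e .
$$

For $\lambda\neq0$, this is the value of $L_\alpha+P_\phi$. Let $\delta_{\varepsilon'}=\delta^{\rm e}_{\alpha'}+\delta^{\rm t}_{\phi'}$ act on $(e,\omega)$ only, with $\bar e$, $a$ and $\varepsilon$ held fixed. Then

$$
\delta_{\varepsilon'}Q_\varepsilon=Q_{[\varepsilon,\varepsilon']}+\frac12\int_S\Big(\big((\star C)\phi\big)\cdot(C\phi')+\big((\star C)\phi'\big)\cdot(C\phi)\Big).\tag{30}
$$

The last term is symmetric, so that

$$
\tfrac12\big(\delta_{\varepsilon'}Q_\varepsilon-\delta_\varepsilon Q_{\varepsilon'}\big)=Q_{[\varepsilon,\varepsilon']}
$$

holds exactly on a finite surface, even in the presence of radiation. For $\varepsilon=\varepsilon'$, equation (30) is a flux law of the kind considered in [20].

To prove (30), we first use (29) to get $\delta_{\varepsilon'}e=C\phi'$ and $\delta_{\varepsilon'}\omega=\iota_{\hat\phi'}W+[\alpha',C]$. Contracting the field equation $\langle\phi\times e,\star W\rangle=0$ with $\hat\phi'$ gives $\langle\phi\times e,\star\iota_{\hat\phi'}W\rangle=\langle\phi\times\phi',\star W\rangle$. Moreover $W=\mathrm d_aC+\frac12[C,C]$ on $S$. Therefore

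$$
\begin{aligned}
\delta_{\varepsilon'}Q_\varepsilon={}&\int_S\Big(\langle\alpha,\star(C\phi'\times e)\rangle+\langle\phi\times\phi',\star\mathrm d_aC\rangle+\langle\phi\times e,\star[\alpha',C]\rangle\Big)\\
&+\int_S\Big(\langle\phi\times C\phi',\star C\rangle+\tfrac12\langle\phi\times\phi',[\star C,C]\rangle\Big).
\end{aligned}
$$

In the first term, $C\phi'\times e=[C,\phi'\times e]$ because $Ce=0$. In the second, we integrate by parts and use (29). The three terms of the first line then become the pairings of $\star C$ with

$$
\alpha\phi'\times e+\phi'\times\alpha e,\qquad
\alpha e\times\phi'+\phi\times\alpha'e,\qquad
-\alpha'\phi\times e-\phi\times\alpha'e .
$$

Their sum is $(\alpha\phi'-\alpha'\phi)\times e$, which gives $Q_{[\varepsilon,\varepsilon']}$ since $E=\bar E$. By (15), the second line is the symmetric term of (30).

## V. Translations versus boundary constraints

By (20), translations violate the boundary constraints:

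$$
\delta^{\rm t}_\phi(e-\mathbf e)=(\nu C)\phi,\qquad\delta^{\rm t}_\phi\mathbf f=c\phi .
$$

The analogous violation was noticed in [4], where translational edge modes were proposed as a remedy. Without edge modes, symplectic flux is a familiar obstruction to Hamiltonian evolution [22]. We show that the obstruction survives every finite local extension.

Suppose that, after its boundary constraints are solved, the extended phase space consists of the solutions of (3) and finitely many unconstrained fields $\zeta$ on $S$. Suppose that it carries a closed 2-form $\Omega_{\mathcal B}+\Omega_S$. Let $V$ be a vector field on this space that acts in the bulk as $(\mathrm d_\omega\phi,\iota_{\hat\phi}F)$. We assume that $V\zeta$ and the density of $\Omega_S$ depend locally on finitely many derivatives of $(e,\omega,\zeta)$ at $S$. Normal derivatives of the bulk fields are allowed.

*For every $\Lambda$ and $\beta$, with $\mathcal B=[0,1]\times T^2$ and $\phi=(0,1,0,0)$, no such $V$ is Hamiltonian.*

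In particular, no general construction of this kind can make the translation generators differentiable on the constraint surface with flows tangent to it. The proof shows that the bulk flux has infinite rank, while the edge modes can absorb only a finite rank.

*A family of solutions.* Take coordinates $(x,y,z)$, with $T^2$ of unit coordinate area. For functions $r,w,u,v$ of $x$ with $r>|u|$, set

$$
\begin{gathered}
e=\big(0,\ \mathrm dx,\ (r+u)\mathrm dy,\ (r-u)\mathrm dz\big),\\
\omega^{21}=(r+u)'\mathrm dy,\quad\omega^{31}=(r-u)'\mathrm dz,\quad\omega^{02}=(w+v)\mathrm dy,\quad\omega^{03}=(w-v)\mathrm dz,
\end{gathered}
$$

with $\omega^{01}=\omega^{23}=0$. The torsion vanishes, and the Einstein constraints reduce to

$$
2(rr''-uu'')+r'^2-u'^2=w^2-v^2-\Lambda(r^2-u^2),\qquad rw'=uv'.\tag{31}
$$

On this family $\hat\phi=\partial_x$ and $\iota_{\hat\phi}\omega=0$. So $V$ acts as $\partial_x$ on the four functions and is tangent to the family.

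Choose a background with $u=v=0$ and any $\zeta$. We can take $(r,w)=(1,\sqrt\Lambda)$ for $\Lambda\geq0$, and $(r,w)=(\exp(x\sqrt{-\lambda}),0)$ for $\Lambda<0$. Equations (31) are regular ordinary differential equations for $(r,w)$ in which $(u,v)$ enter quadratically. Hence arbitrary variations $\delta u,\delta v$, with $\delta r=\delta w=0$, are tangent to the family. For a variation $\Delta$ of $u$ and a variation $\Delta'$ of $v$, equation (2) gives

$$
\Omega_{\mathcal B}(\Delta,\Delta')=2\int_0^1\delta u\,\delta v\,\mathrm dx .
$$

If $V$ were Hamiltonian, all the iterated Lie derivatives of $\Omega_{\mathcal B}+\Omega_S$ along $V$ would vanish. Transport the background and the two variations along $V$ as formal power series in a parameter $t$. The series $(\Omega_{\mathcal B}+\Omega_S)(\Delta(t),\Delta'(t))$ would then be constant. No convergence is needed.

*The bulk term.* Let $n$ bound the number of derivatives of $u$ and $v$ in $\Omega_S$ and $V\zeta$. Let $h(x)$ be a smooth function equal to $1$ near $x=0$ and to $0$ near $x=1$. For integers $p,q>n$, let $\Delta_p$ start from $\delta u=hx^p$ and $\Delta'_q$ from $\delta v=hx^q$, both with $\delta\zeta=0$. The flow replaces $x$ by $x+t$, so

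$$
\Omega_{\mathcal B}(\Delta_p(t),\Delta'_q(t))=\text{const}-\frac{2\,t^{p+q+1}}{p+q+1}.
$$

The coefficient $R_{pq}$ of $t^{p+q+1}$ in $\Omega_S(\Delta_p(t),\Delta'_q(t))$ must therefore be

$$
R_{pq}=\frac2{p+q+1}.\tag{32}
$$

This matrix has infinite rank, since it is twice the Gram matrix of the monomials $x^p$ in $L^2[0,1]$.

*The boundary term.* At $x=1$ the variations vanish to all orders in $t$. At $x=0$ we have $\partial_x^j\delta u=\frac{p!}{(p-j)!}\,t^{p-j}$, and $\delta\zeta$ obeys the linearized flow equation

$$
\partial_t\delta\zeta=D(t)\,\delta\zeta+\sum_{j=0}^ng_j(t)\,\frac{p!}{(p-j)!}\,t^{p-j}.\tag{33}
$$

Here $D(t)=\sum_lt^lD_l$ is a series of linear differential operators on $S$, and each $g_j(t)$ is a series of fields on $S$. They depend on the background but not on $p$. The data of $\Delta_p(t)$ that enter $\Omega_S$ thus have an expansion

$$
\big((\partial_x^j\delta u)_{j\le n},\ \delta\zeta\big)=t^{p-n}\sum_{i\geq0}t^iB_{p,i}.
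$$

For each $i$, the coefficients $B_{p,i}$ lie in a finite-dimensional vector space independent of $p$. This is clear for the first $n+1$ entries, which are numbers. For the last entry $\delta\zeta_{p,i}$, equation (33) expresses $(p-n+i)\,\delta\zeta_{p,i}$ as $\sum_{l<i}D_{i-1-l}\,\delta\zeta_{p,l}$ plus a linear combination of Taylor coefficients of the $g_j$ of order less than $i$. The claim follows by induction on $i$. The same holds for the coefficients $B'_{q,j}$ of $\Delta'_q(t)$.

Along the background, $\Omega_S=\sum_lt^l\,\Omega_l$, where the $\Omega_l$ are bilinear forms independent of $p$ and $q$. Therefore

$$
R_{pq}=\sum_{i+j+l=2n+1}\Omega_l(B_{p,i},B'_{q,j}).
$$

This is a finite sum of matrices of finite rank, which contradicts (32) and ends the proof.

The result concerns translations that move the bulk fields through a fixed boundary. It does not apply to the embedding-field constructions [1,13], where the surface is carried along with the fields. We also make no claim about the modified shifts of [8], whose bulk action is different.

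## VI. Conclusion

The kinematical algebra of [4] extends to the full vacuum theory with constant structure coefficients. A second boundary coframe trades the bulk curvature in the translation bracket for the curvature of a boundary connection. That curvature defines a differentiable magnetic generator, and closure ties the algebra to the cosmological constant. The outcome is a local de Sitter, anti-de Sitter or Poincaré algebra that contains the quasi-local energy, with the exact law (30) as its counterpart for reference Killing fields.

This answers the question of [4] on the Hamiltonian constraint, and realizes magnetic generators through a boundary connection. For finitely many local edge modes, Section V answers the third question in the negative.

Two problems remain open. We have not included matter, whose symplectic flux would presumably require edge modes of its own. We have also not addressed quantization, where (1) suggests replacing the $\mathrm{ISU}(2)$ labels of Poincaré networks [5] by representations of the spacetime Poincaré or (anti-)de Sitter group.
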